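# Matrix $A_\infty$ weights without stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Hytönen, Yang and Yuan characterized Volberg's matrix class $A_{p,\infty}$ in several ways, proved that it self-improves, and obtained a sharp estimate for its reducing operators. We give short, self-contained proofs of these results. The logarithmic characterizations follow from one pointwise determinant inequality. The same inequality reduces self-improvement to a scalar statement, which we prove with the AM–GM and Cauchy–Schwarz inequalities. We use no stopping time, maximal function, John–Nirenberg inequality or reverse Hölder inequality.

## 1. Statements and previous work

Fix $0<p<\infty$. A *matrix weight* is a locally integrable function $W:\mathbb R^n\to\mathbb C^{m\times m}$ that is positive definite almost everywhere. Put $V=W^{1/p}$. Cubes $Q$ are axis-parallel, with centre $c_Q$ and side length $\ell(Q)$. Write

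$$
\langle f\rangle_Q=\frac1{|Q|}\int_Qf,\qquad G_Q(f)=\exp\langle\log f\rangle_Q,\qquad \rho_Q(z)=\langle|Vz|^p\rangle_Q^{1/p}.
$$

A *reducing operator* is a positive definite matrix $A_Q$ such that $|A_Qz|\approx\rho_Q(z)$ for all $z\in\mathbb C^m$, with constants depending only on $m$ and $p$. Set

$$
J_Q(y)=\big\langle\|V(\cdot)V(y)^{-1}\|^p\big\rangle_Q,\qquad D(Q,R)=G_R(J_Q),\qquad [W]=\sup_QD(Q,Q).
$$

As in [1], $W\in A_{p,\infty}$ means $[W]<\infty$.

The abstract of [1] announces two main results, the characterizations and the sharp estimate. They appear there as a series of propositions. We collect them in two theorems and prove both, for all $p$, $m$ and $n$.

**Theorem A** ([1, Propositions 3.7 and 4.1]). *For a matrix weight $W$ the following are equivalent. In each condition, $C$ is independent of the cube and of the vector or matrix.*

1. *$G_Q(|V^{-1}z|)\le C\sup_{v\ne0}|(z,v)|/\rho_Q(v)$ for all $z$ (Volberg's condition).*
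2. *$G_Q(|V^{-1}z|)\le C|A_Q^{-1}z|$ for all $z$.*
3. *$\langle\log_+|V^{-1}A_Qv|\rangle_Q\le C$ whenever $|v|=1$.*
4. *$\langle\log_+\|V^{-1}A_QU\|\rangle_Q\le C$ whenever $\|U\|=1$.*
5. *$\langle\log_+\|V^{-1}A_Q\|\rangle_Q\le C$.*
6. *$\langle\log_+J_Q\rangle_Q\le C$.*
7. *$W\in A_{p,\infty}$.*
8. *$G_Q(\|V^{-1}M\|)\le C\|A_Q^{-1}M\|$ for all matrices $M$.*
9. *For some $u>0$, $\ \sup_Q\langle\|V^{-1}A_Q\|^u\rangle_Q<\infty$.*

Our proof also gives an explicit exponent in condition 9, for which the supremum is bounded in terms of $m$ and $p$ alone:

$$
u=\frac{p}{m(1+2^{n+2}L)},\qquad L=\max\{1,\log[W]\}.\tag{1.1}
$$

Call $d\in\mathbb R$ a *lower dimension* of $W$ if $D(Q,R)\le C(\ell(R)/\ell(Q))^d$ whenever $Q\subset R$. Call it an *upper dimension* if $D(\lambda Q,Q)\le C\lambda^d$ for all $Q$ and all $\lambda\ge1$. Taking equal cubes shows that either property implies $W\in A_{p,\infty}$.

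**Theorem B** ([1, Propositions 6.3–6.5 and Lemma 7.9]).

*(a) Every $W\in A_{p,\infty}$ has a lower dimension smaller than $n$ and a finite upper dimension. No dimension is negative.*

*(b) If $d_1$ is a lower dimension and $d_2$ an upper dimension of $W$, then for all cubes $Q,R$,*

$$
\|A_QA_R^{-1}\|^p\le C\max\left\{\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{\alpha},\Big(\frac{\ell(Q)}{\ell(R)}\Big)^{\beta}\right\}\left(1+\frac{|c_Q-c_R|}{\max\{\ell(Q),\ell(R)\}}\right)^{\gamma}\tag{1.2}
$$

*with $(\alpha,\beta,\gamma)=(d_1,d_2,d_1+d_2)$.*

*(c) This is sharp. Let $d_1\in[0,n)$, $d_2\ge0$ and $\varepsilon_1,\varepsilon_2\in\{0,1\}$. Put $I_i=[d_i,\infty)$ if $\varepsilon_i=0$, and $I_i=(d_i,\infty)$ if $\varepsilon_i=1$. There is $W\in A_{p,\infty}$ whose sets of lower and upper dimensions are $I_1$ and $I_2$, with the following property. If (1.2) holds with $\alpha+\beta\ge0$, then $\alpha\in I_1$, $\beta\in I_2$ and $\gamma\ge d_1+d_2$. The last inequality is strict unless $\varepsilon_1=\varepsilon_2=0$.*

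We have corrected two slips in the November 2023 version of [1]. The exponent $p$ in $J_Q$ is missing from its statement of condition 6, although it is present in the proof. The normalization $\alpha+\beta\ge0$ is also omitted. It is needed, and loses nothing, because (1.2) is unchanged when $(\alpha,\beta)$ is replaced by $(-\beta,-\alpha)$.

### Previous proofs

The class goes back to Nazarov–Treil [2] and Volberg [3]. The simplest complete proof of Theorem A that I know is the one in [1]. The sequel [4] quotes the equivalences from there. The variable-exponent version of self-improvement in [5] uses the same stopping-time construction. Further extensions are in [6] (variable exponents) and [7] (spaces of homogeneous type).

### What is new

The contribution of this paper is the proofs, which compare with those of [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Conditions 1–8 | A preliminary lemma on $A_Q^{-1}$, then separate arguments passing from $\log$ to $\log_+$ and from vectors to matrices | The pointwise inequality (3.1) |
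| Condition 9 | A Calderón–Zygmund decomposition, a change of reducing operator on each stopping cube, and iteration | (3.1) again, and a numerical inequality between a cube and its children |
| Existence of dimensions | The reverse Hölder theorem for the lower one, and a variational formula for $[W]$ for the upper one | One application of Chebyshev's inequality for both |
| Sharpness | Several auxiliary lemmas, $A_1$ theory, and arguments from an earlier paper | One direct computation for all four cases |

Several ideas are borrowed.

- Determinant and volume conditions for matrix weights go back to Treil–Volberg [8], Volberg [3] and Bownik [9]. I claim no novelty for condition (Det) below or for considering the weight $(\det W)^{1/m}$.
- The qualitative conclusion of Lemma 1 is the classical inclusion $A_\infty\subset\bigcup_qA_q$ [10, 11]. Its proof is an induction of Bellman type; see [12, 13] for that method. I have not seen this particular argument elsewhere.
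- Estimates (2.1), (2.2) and (5.1), the common cube in the proof of B(b), and the use of two singular points in B(c) are as in [1].

No result from these sources is assumed below. The reverse Hölder inequalities of [1, §5] are neither used nor reproved.

## 2. Normalization

In Sections 2–4, the constants in $\lesssim$ and $\approx$ depend only on $m$ and $p$.

Reducing operators exist by Auerbach's classical argument. The function $\rho_Q$ is a continuous quasi-norm. Among matrices whose columns lie in its unit ball, choose $Z$ maximizing $|\det Z|$. For $v\neq0$, replacing the $j$th column by $Zv/\rho_Q(Zv)$ shows that $|v_j|\le\rho_Q(Zv)$. The quasi-triangle inequality gives $\rho_Q(Zv)\lesssim|v|$. Hence $A_Q=(ZZ^*)^{-1/2}$ works.

Now fix any family of reducing operators. Summing over the columns of a matrix $M$ gives

$$
\langle\|VM\|^p\rangle_Q\approx\|A_QM\|^p.\tag{2.1}
$$

Define the following functions on $Q$, dropping the subscript when it is clear:

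$$
T_Q=V^{-1}A_Q,\qquad t_Q=\max\{1,\|T_Q\|\},\qquad b_Q=\max\{1,\|T_Q^{-1}\|\}.
$$

Apply (2.1) to $M=A_Q^{-1}$ and to $M=V(y)^{-1}$. Since adjoints have equal norms, this and Jensen's inequality give

$$
G_Q(b)^p\le\langle b^p\rangle_Q\lesssim1,\qquad J_Q\approx\|V^{-1}A_Q\|^p.\tag{2.2}
$$

We have $\|TM\|\ge\|M\|/b$, $|Tv|\ge|v|/b$ and $\det T\ge b^{-m}$. For nonzero $M$ and $v$, the logarithms of these functions therefore have integrable negative parts. So their geometric means are well defined in $(0,\infty]$ and are multiplicative. In particular, the requirement $\log_+J_Q\in L^1(Q)$ in [1] is contained in $[W]<\infty$. We set $G_Q(0)=0$.

## 3. Equivalence of conditions 1–8

Every singular value of $bT$ is at least $1$. Their product is therefore at least $1$ and at least $\|bT\|\ge\|T\|$. Together with Hadamard's inequality, this gives

$$
\boxed{\;t\ \le\ b^m\det T\ \le\ b^m\prod_{j=1}^m|Te_j|\;}\tag{3.1}
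$$

where $e_1,\dots,e_m$ is the standard basis.

Condition 2 with $z=A_Qe_j$ says that $G_Q(|Te_j|)\le C$. By the second inequality in (3.1), it implies

$$
\sup_QG_Q(\det T_Q)<\infty.\tag{Det}
$$

By the first inequality and (2.2), (Det) implies $\sup_QG_Q(t_Q)<\infty$, which is condition 5.

The remaining implications are formal.

- **5 ⇒ 4 ⇒ 3 ⇒ 2.** Use $\|TU\|\le\|T\|$. Then take $U=[v,0,\dots,0]$. Then take $v=A_Q^{-1}z/|A_Q^{-1}z|$ and use $\log\le\log_+$.
- **5 ⇒ 6 ⇒ 7 ⇒ 8 ⇒ 2.** The first two steps use $J_Q\approx\|T\|^p$ and $\log\le\log_+$. Condition 7 says that $G_Q(\|T\|)\le C$, and $\|V^{-1}M\|\le\|T\|\,\|A_Q^{-1}M\|$ then gives 8. Finally take $M=[z,0,\dots,0]$.
- **1 ⇔ 2.** We have $\sup_{v\neq0}|(z,v)|/|A_Qv|=|A_Q^{-1}z|$. ∎

## 4. Self-improvement

**Lemma 1.** *Let $w$ be a scalar weight and $L\ge1$. Suppose that*

$$
h_Q:=\log\langle w\rangle_Q-\langle\log w\rangle_Q\le L
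$$

*for every cube $Q$. Then, with $s=1/(2^{n+2}L)$,*

$$
\langle w^{-s}\rangle_Q\le\sqrt2\,\langle w\rangle_Q^{-s}.
$$

*Proof.* Jensen's inequality gives $h_Q\ge0$. We claim that

$$
\Phi(Q)=\langle w\rangle_Q^{-s}\sqrt{L+h_Q}
$$

is at least the mean of $\Phi$ over the $N=2^n$ dyadic children $Q_1,\dots,Q_N$ of $Q$.

Write $\mathbb E$ for the mean over $i$. Put $r_i=\langle w\rangle_{Q_i}/\langle w\rangle_Q$ and $a=-\mathbb E\log r_i$. Then

$$
\mathbb E\,r_i=1,\qquad a\ge0,\qquad \prod_jr_j=e^{-Na},\qquad\mathbb E\,h_{Q_i}=h_Q-a.
$$

Note that $2sN=1/(2L)<1$. Apply the weighted AM–GM inequality with weight $2s$ on each $r_j$, $j\ne i$, and the remaining weight on the number $1$:

$$
r_i^{-2s}=e^{a/(2L)}\prod_{j\ne i}r_j^{2s}\le e^{a/(2L)}\big(1+2s(1-r_i)\big).
$$

Hence $\mathbb E\,r_i^{-2s}\le e^{a/(2L)}$. By Cauchy–Schwarz and $L+h_Q\le2L$,

$$
\left(\frac{\mathbb E\,\Phi(Q_i)}{\Phi(Q)}\right)^2\le\big(\mathbb E\,r_i^{-2s}\big)\,\frac{L+h_Q-a}{L+h_Q}\le e^{a/(2L)}\Big(1-\frac a{2L}\Big)\le1.
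$$

This proves the claim.

Let $w_k$ equal $\langle w\rangle_P$ on each dyadic subcube $P$ of $Q$ of generation $k$. Applying the claim $k$ times gives

$$
\sqrt L\,\langle w_k^{-s}\rangle_Q\le\Phi(Q)\le\sqrt{2L}\,\langle w\rangle_Q^{-s}.
$$

By Lebesgue's differentiation theorem, $w_k\to w$ almost everywhere. Fatou's lemma finishes the proof. ∎

**End of the proof of Theorem A.** Condition 9 implies condition 5, because $\log_+x\le x^u/u$.

Conversely, let $W\in A_{p,\infty}$. The function $w=(\det W)^{1/m}\le\|W\|$ is a scalar weight. Since $|\det M|\le\|M\|^m$, we have

$$
w(x)/w(y)\le\|V(x)V(y)^{-1}\|^p.
$$

Taking the arithmetic mean in $x$ and the geometric mean in $y$ gives $e^{h_Q}\le[W]$. So Lemma 1 applies with $L=\max\{1,\log[W]\}$.

On $Q$, the function $w\,(\det T)^{p/m}=(\det A_Q)^{p/m}$ is constant. It equals its geometric mean, which is at most $G_Q(w)\,G_Q(\|T\|)^p\lesssim[W]\langle w\rangle_Q$. Thus (3.1) yields

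$$
t^{p/m}\lesssim[W]\;b^p\,\frac{\langle w\rangle_Q}{w}.
$$

Raise this to the power $\sigma=s/(1+s)$ and apply Hölder's inequality:

$$
\langle t^{p\sigma/m}\rangle_Q\lesssim[W]^\sigma\,\langle b^p\rangle_Q^{\sigma}\,\big(\langle w\rangle_Q^s\langle w^{-s}\rangle_Q\big)^{1-\sigma}\lesssim1.
$$

The last step uses $[W]^\sigma\le e$, (2.2) and Lemma 1. This is condition 9, with the exponent (1.1). ∎

The inclusion $A_{p,\infty}\subset\bigcup_qA_q$ of [1, Proposition 4.2] follows quickly.

**Corollary 2.** *Let $W\in A_{p,\infty}$, let $u$ be as in (1.1), and let $q\ge\max\{p,1+p/u\}$. Then $W\in A_q$, that is,*

$$
\sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\|W^{1/q}(x)W^{-1/q}(y)\|^{q/(q-1)}\,dy\Big)^{q-1}dx<\infty.
$$

*Proof.* We use a crude form of Cordes' inequality. Let $X,Y$ be positive definite, with eigenvalues $\lambda_i,\mu_j$ and orthonormal eigenvectors $\xi_i,\eta_j$. For $0<\theta\le1$,

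$$
|(X^\theta Y^\theta\eta_j,\xi_i)|=(\lambda_i\mu_j)^\theta|(\eta_j,\xi_i)|\le|(XY\eta_j,\xi_i)|^\theta.
$$

So $\|X^\theta Y^\theta\|\le m\|XY\|^\theta$. Take $X=V(x)$, $Y=V(y)^{-1}$ and $\theta=p/q$, and note that $\|XY\|\le b(x)t(y)$. The expression under the supremum is then at most $m^q\langle b^p\rangle_Q\langle t^{p/(q-1)}\rangle_Q^{q-1}$. This is bounded because $p/(q-1)\le u$. ∎

## 5. Proof of Theorem B(a) and (b)

From now on, constants may also depend on $n$, $W$ and the exponents, but not on cubes or vectors.

Let $W\in A_{p,\infty}$ and $M=A_R^{-1}A_Q$. On $R$ we have $J_Q\approx\|T_RM\|^p$ and $\|M\|/b_R\le\|T_RM\|\le t_R\|M\|$. Taking geometric means and using (2.2) and condition 5, we get

$$
D(Q,R)\approx\|A_QA_R^{-1}\|^p\approx\sup_{z\ne0}\frac{\rho_Q(z)^p}{\rho_R(z)^p}.\tag{5.1}
$$

Consequently, $d_1$ is a lower dimension, respectively $d_2$ is an upper dimension, if and only if

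$$
\rho_Q^p\lesssim\lambda^{d_1}\rho_R^p,\qquad\text{respectively}\qquad\rho_R^p\lesssim\lambda^{d_2}\rho_Q^p,\tag{5.2}
$$

for all $Q\subset R$, where $\lambda=\ell(R)/\ell(Q)$. For the upper dimension we also used $R\subset2\lambda Q$, which gives $\rho_R^p\le2^n\rho_{2\lambda Q}^p$.

**(a)** By condition 5 and Chebyshev's inequality, there is $K$ such that, in every cube $R$, we have $t_R\le K$ outside a set of measure at most $2^{-n-1}|R|$.

Fix $z\neq0$ and let $\mu(E)=\int_E|Vz|^p$. Since $|A_Rz|=|T_R^*Vz|\le t_R|Vz|$, every measurable $E\subset R$ with $|E|\ge2^{-n}|R|$ satisfies

$$
\mu(E)\ge2^{-n-1}|R|\,K^{-p}|A_Rz|^p\ge\delta\mu(R),
$$

where $\delta\in(0,1)$ is independent of $E$, $R$ and $z$. Apply this to any subcube $P\subset R$ of half the side length, and to $R\setminus P$:

$$
\delta\le\mu(P)/\mu(R)\le1-\delta.
$$

Now let $Q\subset R$ with $2^k\le\lambda<2^{k+1}$. Ignoring boundaries, choose cubes

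$$
R=R_0\supset\dots\supset R_k\supset Q\supset R_{k+1},\qquad\ell(R_j)=2^{-j}\ell(R).
$$

Then $\delta^{k+1}\le\mu(Q)/\mu(R)\le(1-\delta)^k$. As $\rho_Q(z)^p/\rho_R(z)^p=\lambda^n\mu(Q)/\mu(R)$, both estimates in (5.2) hold, with

$$
d_1=n+\log_2(1-\delta)<n,\qquad d_2=\log_2(1/\delta)-n.
$$

To exclude negative dimensions, divide $R$ into $k^n$ congruent cubes $Q$. The mean of the numbers $\rho_Q(z)^p$ is $\rho_R(z)^p$, so one of them is at least $\rho_R(z)^p$ and one is at most $\rho_R(z)^p$. By (5.2), any lower or upper dimension $d$ satisfies $1\lesssim k^d$ for all $k$. Hence $d\ge0$.

**(b)** Let $\ell=\max\{\ell(Q),\ell(R)\}$. Choose a cube $S\supset Q\cup R$ with $\ell(S)=2(\ell+|c_Q-c_R|)$. Applying (5.2) to $Q\subset S$ and to $R\subset S$ gives

$$
\rho_Q^p\lesssim\Big(\frac{\ell}{\ell(Q)}\Big)^{d_1}\Big(\frac{\ell}{\ell(R)}\Big)^{d_2}\Big(\frac{\ell(S)}{\ell}\Big)^{d_1+d_2}\rho_R^p.
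$$

One of the first two factors equals $1$, so (5.1) gives (1.2). ∎

## 6. Proof of Theorem B(c)

For $i=1,2$, let $\phi_i(r)=r^{d_i}(1+\log r)^{\varepsilon_i}$ for $r\ge1$, and $\phi_i(r)=1$ for $0<r\le1$. These functions are nondecreasing and satisfy $\phi_i(rr')\le\phi_i(r)\phi_i(r')$. Put $x_1=0$ and $x_2=(1,0,\dots,0)$, and define

$$
f_i(x)=\phi_i\big(1/|x-x_i|_\infty\big),\qquad w=f_1/f_2,\qquad W=w\cdot\mathrm{Id}.
$$

For a cube $Q$, let

$$
\Delta_i(Q)=\sup_{x\in Q}|x-x_i|_\infty,\qquad F_i(Q)=\phi_i\big(1/\Delta_i(Q)\big),\qquad\omega(Q)=F_1(Q)/F_2(Q).
$$

**Averages.** For $x\in Q$ we have $|x-x_i|_\infty\le\Delta_i(Q)\le|x-x_i|_\infty+\ell(Q)$. Hence

$$
1\le\frac{f_i(x)}{F_i(Q)}\le g_i(x):=\phi_i\Big(1+\frac{\ell(Q)}{|x-x_i|_\infty}\Big).
$$

Fix $\kappa\in(d_1,n)$, so that $\phi_1(r)+\log\phi_2(r)\lesssim r^\kappa$ for $r\geq1$. The mean over $Q$ of $(1+\ell(Q)/|x-x_i|_\infty)^\kappa$ is at most

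$$
2^\kappa+\int_{|y|_\infty\le1}(2/|y|_\infty)^\kappa\,dy<\infty.
$$

Thus $\langle g_1\rangle_Q\lesssim1$ and $G_Q(g_2)\lesssim1$. Since $\omega(Q)/g_2\le w\le\omega(Q)g_1$ on $Q$, we get

$$
\omega(Q)\lesssim G_Q(w)\le\langle w\rangle_Q\lesssim\omega(Q).
$$

It follows that $D(Q,R)=\langle w\rangle_Q/G_R(w)\approx\omega(Q)/\omega(R)$. In particular, $W\in A_{p,\infty}$.

**Upper bounds.** Let $Q\subset R$ and $\lambda=\ell(R)/\ell(Q)$. Since $\Delta_i(Q)\ge\ell(Q)/2$,

$$
\Delta_i(Q)\le\Delta_i(R)\le\Delta_i(Q)+\ell(R)\le3\lambda\Delta_i(Q).
$$

So $1\le F_i(Q)/F_i(R)\le\phi_i(3\lambda)$, and therefore

$$
D(Q,R)\lesssim\phi_1(\lambda),\qquad D(R,Q)\lesssim\phi_2(\lambda).\tag{6.1}
$$

**Test cubes.** For $\lambda\ge1$, let $P_i^\lambda$ be the cube with centre $x_i$ and side length $2/\lambda$. Then $\omega(P_1^\lambda)=\phi_1(\lambda)$ and $\omega(P_2^\lambda)=1/\phi_2(\lambda)$. Hence

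$$
D(P_1^\lambda,P_1^1)\approx\phi_1(\lambda),\qquad D(P_2^1,P_2^\lambda)\approx\phi_2(\lambda),\qquad D(P_1^\lambda,P_2^\lambda)\approx\phi_1(\lambda)\phi_2(\lambda).\tag{6.2}
$$

The bound $\phi_i(\lambda)\lesssim\lambda^d$ holds on $[1,\infty)$ exactly when $d\in I_i$. By (6.1) and (6.2), the sets of lower and upper dimensions of $W$ are therefore $I_1$ and $I_2$.

Finally, suppose that (1.2) holds with $\alpha+\beta\ge0$. Apply it to the three pairs in (6.2) and use (5.1). This gives

$$
\phi_1(\lambda)\lesssim\lambda^\alpha,\qquad\phi_2(\lambda)\lesssim\lambda^\beta,\qquad\phi_1(\lambda)\phi_2(\lambda)\lesssim\lambda^\gamma.
$$

Letting $\lambda\to\infty$ gives all the stated restrictions, including the strict ones. ∎
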